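\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frK}{\mathfrak{K}}
\newcommand{\tp}{^{\intercal}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the Wegner estimate for non-Hermitian random matrices}
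\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Wegner estimate of Erd\H{o}s and Ji for $X+A$, where $A$ is deterministic and $X$ has real or complex i.i.d.\ entries with bounded densities. The main step is an optimal upper bound on the eigenvector overlaps, obtained by measuring the area on which a single column of the resolvent is large. Girko's formula and tail bounds for small singular values are not needed. If one grants the thermalisation theorem on which the original proof rests, the whole argument takes less than two pages. We also show how to dispense with that theorem and with all local laws. Doing so removes the factor $N^{o(1)}$ from the estimate.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup}
Let $A$ be a deterministic $N\times N$ matrix of bounded norm, and let $\sqrt N X$ have centered i.i.d.\ entries with unit variance and bounded density. The bulk eigenvalues of $X+A$ have spacing of order $N^{-1/2}$. A disk of radius $r$ in the bulk should therefore contain $O(Nr^2)$ of them on average, however small $r$ is. A bound of this type is called a \emph{Wegner estimate}, after \cite{We}. It depends on the regularity of the entries, since for discrete entries the mean eigenvalue distribution is atomic.

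The spectrum of $X+A$ is almost surely simple, because its discriminant is a nonzero polynomial in the entries of $X$. We write
\begin{equation}\label{eq:spec}
X+A=\sum_{i=1}^N\sigma_i\,\mathbf r_i\mathbf l_i\tp,\qquad \mathbf l_i\tp\mathbf r_j=\delta_{ij},\qquad
\caO_{ii}:=\|\mathbf l_i\|^2\|\mathbf r_i\|^2\ge1 .
\end{equation}
The \emph{diagonal overlap} $\caO_{ii}$ is the squared condition number of the eigenvalue $\sigma_i$.

\subsection{Our results}
Erd\H{o}s and Ji \cite{EJ} bounded the mean number of eigenvalues in a bulk disk of radius $r\le N^{-1/2}$ by $N^{o(1)}(Nr^2)^{1-o(1)}$, with an additional factor for real $X$. We reprove this result in full (Theorem~\ref{thm:main}). On the way we show, for complex $X$, that
\begin{equation}\label{eq:intro}
\E\sum_{i:\sigma_i\in\caD}\caO_{ii}\le CN^2|\caD|
\end{equation}
for every matrix $A$ and every Borel set $\caD$, and we prove an analogue for real $X$ (Theorem~\ref{thm:overlap}).

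\subsection{Previous results}
To our knowledge the proof of the Wegner estimate in \cite{EJ} is the only one available. It passes through Girko's formula to a trace of three resolvents of the Hermitisation. That trace is controlled by the optimal local law and the thermalisation of singular vectors, both imported from \cite{CEHS}, and by sharp tail bounds for the least singular value, which are developed in \cite[Sections 5--7]{EJ}. The relevance of lower bounds on $\caO_{ii}$ is pointed out in the introduction of \cite{EJ}.

For Ginibre $X$, the bound \eqref{eq:intro} is due to Banks, Kulkarni, Mukherjee and Srivastava \cite{BKMS}. They use a formula for $\sum\caO_{ii}$ in terms of the area of the pseudospectrum, which also appears in \cite[Section 3.6]{BD}. For general densities, Jain, Sah and Sawhney \cite{JSS} combined this formula with distances to hyperplanes, at the cost of a factor $N$. In \cite{EJ} the loss is reduced to $(\log N)^2$ outside an exceptional event, or to $N^{o(1)}$ in the bulk. We use the same two ingredients as \cite{JSS}. The treatment of real noise through the non-reality of approximate null vectors goes back to \cite{Ge,JSS,BGKS}; compare also \cite[Lemma 7.1]{EJ}.

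Kac--Rice formulas for eigenpairs were used for Gaussian ensembles by Fyodorov \cite{Fy} and by Han \cite{Han}. The latter work also obtains weighted eigenvalue intensities by averaging over one Gaussian row, which is close in spirit to our proof of \eqref{eq:intro}. Section~\ref{sec:direct} further uses the classical observation that the mean square of a determinant with independent rows depends on only two moments.

\subsection{Outline of the proofs}
We apply the area formula of \cite{BD,BKMS} to each column of $(X+A-z)^{-1}$ instead of to its operator norm. The reciprocal length of a column is the modulus of an affine function of one row of $X$, so its small ball probability is immediate. The squared lengths of the columns of $\mathbf r_i\mathbf l_i\tp$ add up to exactly $\caO_{ii}$, so nothing is lost in summing over columns. This proves \eqref{eq:intro}.

Bulk overlaps are at least $N^{1-o(1)}$ by a corollary of the thermalisation theorem of \cite{CEHS}. Dividing \eqref{eq:intro} by this bound gives the Wegner estimate.

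The same factor $N$ can be gained without \cite{CEHS}. After conditioning on an eigenvector, the rows of $X$ remain independent and the Kac--Rice Jacobian is a squared determinant. Since only two moments matter, we may insert a Gaussian component into the matrix and compute.

\subsection{Organization}
Section~\ref{sec:results} states the results. Sections~\ref{sec:wegner} and~\ref{sec:overlap} contain a complete proof of them, with one citation of \cite{CEHS}. Section~\ref{sec:direct} replaces that citation by a direct argument.

\subsection{Notations}
We write $\langle B\rangle=N^{-1}\Tr B$, and $\lambda_1(B)$ for the least singular value of $B$. Entrywise real and imaginary parts are denoted by $\Re$ and $\Im$, and $B^{(i)}$ is $B$ without its $i$-th row. The area of $\caD\subset\C$ is $|\caD|$. For complex random variables, $\Var\zeta=\E|\zeta-\E\zeta|^2$. Constants $C$, and the threshold implicit in ``large $N$'', depend only on the parameters fixed in each statement and on $\frb,(\frm_k)$ below. Numbered references to \cite{EJ} follow its arXiv version.

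\section{Main results}\label{sec:results}

\begin{defn}
An $N\times N$ random matrix $X$ over $\K=\R$ or $\C$ is \emph{regular} if the entries of $\sqrt NX$ (for $\K=\C$, their real and imaginary parts) are independent and have densities bounded by $\frb$. It is \emph{regular i.i.d.}\ if, in addition, the entries are identically distributed and centered, all moments $\frm_k=\E|\sqrt NX_{11}|^k$ are finite, $\frm_2=1$, and $\E X_{11}^2=0$ when $\K=\C$.
\end{defn}

As in \cite{EJ}, the bulk is
\begin{equation}\label{eq:bulk}
\caB_\tau:=\Big\{z\in\C:\big\langle\big((A-z)(A-z)^*+\tau^2\big)^{-1}\big\rangle>1\Big\},
\end{equation}
and $\caN_{z,r}$ is the number of $\sigma_i$ with $|\sigma_i-z|\le r$. To treat both fields together, put
\[
y(z):=1\quad\text{if }\K=\C,\qquad y(z):=\lambda_1(\Im[A-z])\quad\text{if }\K=\R .
\]

\begin{thm}[{\cite[Theorem 2.3]{EJ}}]\label{thm:main}
Fix $\gamma\in(0,1)$ and $\delta,\tau,\frK>0$. Let $X$ be regular i.i.d.\ and let $A\in\C^{N\times N}$ satisfy $\|A\|\le\frK$. For all $N$, all $z\in\caB_\tau$ and all $r\in[0,N^{-1/2}]$, with $y(z)>2r$ if $X$ is real,
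\begin{equation}\label{eq:main}
\P[\caN_{z,r}\ge1]\le\E\caN_{z,r}\le CN^{\delta}\,\frac{(Nr^2)^{1-\gamma}}{y(z)} .
\end{equation}
\end{thm}

\begin{thm}\label{thm:overlap}
Let $X$ be regular, let $A\in\C^{N\times N}$ be arbitrary, and let $\caD\subset\{y>0\}$ be a Borel set. There is $C_0=C_0(\frb)$ such that the following hold.
\begin{itemize}
\item[(i)] If $X$ is complex, then $\E\sum_{i:\sigma_i\in\caD}\caO_{ii}\le C_0N^2|\caD|$.
\item[(ii)] If $X$ is real, then for every $T>0$,
\[
\E\,\one_{\|X\|\le T}\sum_{i:\sigma_i\in\caD}\caO_{ii}\le 10\,C_0\,(T+\|A\|)\,N^2\int_\caD\frac{\dd^2z}{y(z)} .
\]
\end{itemize}
\end{thm}

\begin{rem}
Theorem~\ref{thm:overlap} sharpens \cite[Theorems 2.7 and 2.9(i)]{EJ}. The argument of Section~\ref{sec:direct} gives \eqref{eq:main} with $\delta=0$, and also with $\gamma=0$ if $r\ge N^{-k}$ for a fixed $k$. We do not reprove the results of \cite{EJ} on singular values or on overlaps at real eigenvalues.
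\end{rem}

\section{Wegner estimate: Proof of Theorem \ref{thm:main}}\label{sec:wegner}

For $z\in\caB_\tau$ we have $\lambda_1(A-z)<1$. Hence $|z|\le\frK+1$, and both $\|A-z\|$ and $y(z)$ are at most $2\frK+1$. We will also use the standard bound
\begin{equation}\label{eq:norm}
\P[\|X\|>3]\le N^{-D}\qquad\text{for fixed $D$ and large $N$};
\end{equation}
see e.g.\ \cite[Theorem 5.9]{BS}, applied after truncating $\sqrt NX_{ij}$ at $N^{1/4}$. Theorem~\ref{thm:main} follows from Theorem~\ref{thm:overlap} and the next statement.

\begin{prop}\label{prop:bulk}
Fix $\delta,\tau,\frK,D>0$ and let $X,A$ be as in Theorem~\ref{thm:main}. For large $N$ and every Borel set $\caD\subset\caB_\tau\cap\{y>0\}$,
\[
\E\,\#\{i:\sigma_i\in\caD\}\le CN^{1+\delta}\int_\caD\frac{\dd^2z}{y(z)}+N^{-D}.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By monotonicity we may assume $r>0$. On the disk of radius $r$ about $z$ we have $y\ge y(z)/2$.

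Suppose first that $r\ge N^{-2/\gamma}$. For bounded $N$ the bound $\caN_{z,r}\le N$ suffices. For large $N$ the disk lies in $\caB_{\tau/2}$, since the singular values of $A-z$ are bounded and $1$-Lipschitz in $z$. Proposition~\ref{prop:bulk} with $D=4/\gamma$ then gives $\E\caN_{z,r}\le CN^{1+\delta}r^2/y(z)$. This implies \eqref{eq:main} because $Nr^2\le1$.

Now suppose that $r<N^{-2/\gamma}$, so that $N<r^{-\gamma/2}$. Take $T=r^{-\gamma}$ and an integer $k\ge2/\gamma$. We use $\caO_{ii}\ge1$, Theorem~\ref{thm:overlap}, and Markov's inequality with $\E\|X\|_{\mathrm{HS}}^{2k}\le\frm_{2k}N^k$:
\[
\E\caN_{z,r}\le\frac{CTN^2r^2}{y(z)}+N\,\P[\|X\|>T]\le\frac{Cr^{2-2\gamma}}{y(z)}+\frm_{2k}\,r^{k\gamma}\le\frac{C(Nr^2)^{1-\gamma}}{y(z)} .\qedhere
\]
\end{proof}

We give two proofs of the proposition. The first quotes the following consequence of the thermalisation theorem used in \cite{EJ}. It holds for discrete entries as well, and it is not used in the second proof.

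\begin{thm}[{\cite[Theorem 2.4]{CEHS}}]\label{thm:lower}
Fix $\delta,\tau,\frK,D>0$ and let $X,A$ be as in Theorem~\ref{thm:main}. For large $N$, with probability at least $1-N^{-D}$, every $\sigma_i\in\caB_\tau$ satisfies $\caO_{ii}\ge N^{1-\delta}$.
\end{thm}

\begin{proof}[First proof of Proposition~\ref{prop:bulk}]
By Theorem~\ref{thm:lower} and \eqref{eq:norm}, outside an event of probability $N^{-D-1}$ we have $\|X\|\le3$ and $\#\{i:\sigma_i\in\caD\}\le N^{\delta-1}\sum_{\sigma_i\in\caD}\caO_{ii}$. Apply Theorem~\ref{thm:overlap}, and bound the number of eigenvalues by $N$ on the exceptional event.
\end{proof}

\section{Upper bound for the overlap: Proof of Theorem \ref{thm:overlap}}\label{sec:overlap}

For $u\in\C^N$, let $\alpha(u):=\|u\|^2$ if $\K=\C$. If $\K=\R$, let $\alpha(u)$ be the area of the parallelogram spanned by $\Re u$ and $\Im u$. In both cases $\alpha(u)$ does not change when $u$ is multiplied by a phase. Define
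\begin{equation}\label{eq:alpha0}
\alpha_0(z):=1\quad\text{if }\K=\C,\qquad \alpha_0(z):=\frac{y(z)}{10(T+\|A\|)}\quad\text{if }\K=\R .
\end{equation}

\begin{lem}\label{lem:dens}
\begin{itemize}
\item[(i)] If $\alpha(u)>0$, then $(Xu)_j$ has a density on $\C$ bounded by $C_0N/\alpha(u)$.
\item[(ii)] If $\|X\|\le T$ and $v$ is a unit vector with $\|(X+A-z)v\|\le\min(y(z)/4,T)$, then $\alpha(v)\ge\alpha_0(z)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By \cite[Theorem 1.1]{RV}, if a real random vector has independent coordinates with densities bounded by $\frb$, then its orthogonal projection onto any plane has density at most $C_0:=(C\frb)^2$. The variable $\sqrt N(Xu)_j$ is the image of such a projection under a linear map with Jacobian $\alpha(u)$.

(ii) Only the real case needs proof. Choose the phase of $v=a+\mathrm ib$ so that $v\tp v\ge0$. Then $a\perp b$, $\|a\|\ge2^{-1/2}$ and $\alpha(v)=\|a\|\|b\|$. The hypothesis gives $|z|\le2T+\|A\|$. The imaginary part of $(X+A-z)v$ is $\Im[A-z]a+\Re[X+A-z]b$, so
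\[
y(z)\|a\|\le y(z)/4+3(T+\|A\|)\|b\| .
\]
The claim follows since $2^{-1/2}(2^{-1/2}-1/4)/3>1/10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
By outer regularity and monotone convergence, we may assume that $\caD$ is open and $\inf_\caD y>0$. Let $\Omega$ be the whole probability space if $\K=\C$, and $\Omega=\{\|X\|\le T\}$ if $\K=\R$. Fix $j$ and put
\[
d_j(z):=\|(X+A-z)^{-1}e_j\|^{-1}.
\]
By \eqref{eq:spec}, if $\mathbf l_i\tp e_j\ne0$ then $d_j(z)=(1+o(1))|z-\sigma_i|/\|\mathbf r_i\mathbf l_i\tp e_j\|$ as $z\to\sigma_i$. Adding up the areas of small disks around the eigenvalues gives
\begin{equation}\label{eq:area}
\sum_{i:\sigma_i\in\caD}\|\mathbf r_i\mathbf l_i\tp e_j\|^2\le\liminf_{\epsilon\to0}\frac{|\{z\in\caD:d_j(z)\le\epsilon\}|}{\pi\epsilon^2}.
\end{equation}

For fixed $z$ the matrix $Y=X+A-z$ is almost surely invertible. Let $v$ be a unit vector spanning the kernel of $Y^{(j)}$, chosen as a function of $Y^{(j)}$. It is independent of the $j$-th row and parallel to $Y^{-1}e_j$, so $d_j(z)=\|Yv\|=|(Yv)_j|$. For $\epsilon$ small, uniformly in $z\in\caD$, the two parts of Lemma~\ref{lem:dens} give
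\[
\P[\Omega,\ d_j(z)\le\epsilon]\le\P\big[\alpha(v)\ge\alpha_0(z),\ |(Yv)_j|\le\epsilon\big]\le\pi\epsilon^2\,\frac{C_0N}{\alpha_0(z)} .
\]
By Fatou's lemma and Fubini's theorem, \eqref{eq:area} yields
\[
\E\,\one_\Omega\sum_{i:\sigma_i\in\caD}\|\mathbf r_i\mathbf l_i\tp e_j\|^2\le C_0N\int_\caD\frac{\dd^2z}{\alpha_0(z)} .
\]
Now sum over $j$ and use $\sum_j\|\mathbf r_i\mathbf l_i\tp e_j\|^2=\caO_{ii}$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:overlap}.

\section{Proof of Proposition \ref{prop:bulk} without local laws}\label{sec:direct}

We now prove Proposition~\ref{prop:bulk} with $\delta=0$, without using Theorem~\ref{thm:lower}. Besides Lemma~\ref{lem:dens} and \eqref{eq:norm}, we quote two results: the real-rootedness of mixed characteristic polynomials, and a resolvent law at a \emph{fixed} distance from the spectrum. Both are stated where they are used.

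\subsection{Conditioning on an eigenvector}
Throughout, $N$ is large, $n=N-1$, $z\in\caB_\tau\cap\{y>0\}$ and $Y=X+A-z$. We take $T=3$ in \eqref{eq:alpha0}. Unit vectors $v\in\C^N$ are considered up to phase, and $\dd v$ is the Fubini--Study volume, of total mass $\pi^n/n!$. Integrals in $v$ are restricted to $\alpha(v)>0$. Let the columns of $Q\in\C^{N\times n}$ be an orthonormal basis of $v^\perp$, and set $Z:=YQ$.

Let $p_i=p_i(z,v)$ be the density of $(Yv)_i$ at $0$, and let $p:=\prod_ip_i$. We write $\E_{z,v}$ for the expectation conditioned on $Yv=0$, defined by restricting the density of each row to the corresponding affine subspace. The rows remain independent under $\E_{z,v}$.

If $v_i\neq0$, then $z\mapsto((z-A)v)_i$ is an affine bijection of $\C$. Hence statements about conditioning on $(Xv)_i=s$ that hold for almost every $s$ apply to almost every $(z,v)$. We discard the exceptional pairs. In particular $p_i\le C_0N/\alpha(v)$, and the conditional second moments are finite when $p>0$.

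We need four lemmas, whose proofs are given in the next subsection. The first is a Kac--Rice formula.

\begin{lem}\label{lem:KR}
For $\caD$ as in Proposition~\ref{prop:bulk},
\begin{equation}\label{eq:KR1}
\E\,\one_{\|X\|\le3}\,\#\{i:\sigma_i\in\caD\}=\int_\caD\int_{\alpha(v)\ge\alpha_0(z)}p\;\E_{z,v}\big[\one_{\|X\|\le3}|\det(Z,v)|^2\big]\,\dd v\,\dd^2z .
\end{equation}
Moreover, for every $z$ and every event $E$ determined by $X^{(i)}$,
\begin{equation}\label{eq:KR2}
\int\Big(\prod_{j\ne i}p_j\Big)\,\E_{z,v}\big[\one_E|\det Z^{(i)}|^2\big]\,\dd v\le\P[E].
\end{equation}
\end{lem}

Call an orthogonal projection $P$ on $\C^N$ \emph{admissible} if its range has an orthonormal basis of at least $N/25$ vectors, each with at most three nonzero coordinates. The second lemma says that the conditioning leaves some randomness in a subspace common to all rows.

\begin{lem}\label{lem:var}
For every $L>0$ there is $t>0$ with the following property. If $p\ge(Ne^{-L}/\alpha(v))^N$, then there is an admissible $P=P(z,v)$ with $Pv=0$ such that
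\[
\Var_{z,v}(Xu)_i\ge\frac tN\|Pu\|^2\qquad\text{for all $i$ and all }u\in\C^N .
\]
\end{lem}

The third lemma provides the gain of a factor $N$.

\begin{lem}\label{lem:det}
For all $\kappa,t>0$ there are $\eta\in(0,1]$ and $C$ such that the following holds for large $N$. Let $Z$ be an $N\times n$ matrix with independent square integrable rows, and let $P$ be an orthogonal projection on $\C^n$. Assume that $\Var(Zu)_i\ge\frac tN\|Pu\|^2$ for all $i,u$, and that
\begin{equation}\label{eq:hyp}
\E\det(Z^*Z+\eta^2P)\ge\tfrac12e^{\kappa\eta N}\,\E\det(Z^*Z).
\end{equation}
Then $\E|\det(Z,v)|^2\le\frac CN\,\E\det(Z^*Z)$ for every deterministic unit vector $v$.
\end{lem}

The bulk condition enters through the last lemma, which will verify \eqref{eq:hyp}.

\begin{lem}\label{lem:global}
There is $\kappa=\kappa(\tau,\frK)>0$ such that the following holds for every fixed $\eta\in(0,1]$ and large $N$. For each $z\in\caB_\tau$ there are events $\Xi_i$, determined by $X^{(i)}$, with $\P[\Xi_i^c]\le1/N$, such that on $\Xi:=\bigcup_i\Xi_i$ every admissible $P$ satisfies
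\[
\Tr PR\ge2\kappa N/\eta,\qquad R:=(Y^*Y+\eta^2)^{-1}.
\]
\end{lem}

\begin{proof}[Second proof of Proposition~\ref{prop:bulk}]
By \eqref{eq:norm} it suffices to bound the inner integral in \eqref{eq:KR1} by $CN/\alpha_0$ for almost every $z$, where $\alpha_0=\alpha_0(z)$.

We first remove the vectors $v$ with $p<(Ne^{-L}/\alpha(v))^N$. We claim that
\begin{equation}\label{eq:vol}
\int_{\alpha(v)\ge\alpha_0}\alpha(v)^{-N}\dd v\le\frac{\pi^n}{n!}\cdot\frac{N2^N}{\alpha_0}.
\end{equation}
This is trivial if $\K=\C$. If $\K=\R$ and $v$ is uniform, then $\alpha(v)^2$ has the law of $\mu_1\mu_2/(\mu_1+\mu_2)^2$, where $\mu_1,\mu_2$ are the eigenvalues of a real $2\times2$ Wishart matrix with $N$ degrees of freedom. Their joint density is proportional to $|\mu_1-\mu_2|(\mu_1\mu_2)^{(N-3)/2}e^{-(\mu_1+\mu_2)/2}$. Hence $\alpha(v)$ has density $n2^n\alpha^{N-2}$ on $[0,1/2]$, and \eqref{eq:vol} follows. Since $|\det(Z,v)|\le(2\frK+4)^N$ when $\|X\|\le3$, these vectors contribute at most $(Ce^{-L})^N/\alpha_0$ with $C=C(\frK)$. Fix $L$ so that $Ce^{-L}\le1$. Then choose $t$, $\kappa$ and $\eta$ from Lemmas~\ref{lem:var}, \ref{lem:global} and~\ref{lem:det}, in this order.

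For any other $v$, take $P$ from Lemma~\ref{lem:var} and regard it as a projection on $v^\perp\cong\C^n$. When $Yv=0$, the restriction of $R$ to $v^\perp$ is $(Z^*Z+\eta^2)^{-1}$. As $0\le\eta^2R\le1$, on $\Xi$ we get
\[
\det(Z^*Z+\eta^2P)\ge\det(Z^*Z)\det(1+\eta^2PRP)\ge\det(Z^*Z)\,e^{\frac12\eta^2\Tr PR}\ge e^{\kappa\eta N}\det(Z^*Z).
\]
Put $d:=\E_{z,v}\det(Z^*Z)$ and $d':=\E_{z,v}[\one_{\Xi^c}\det(Z^*Z)]$. If $d'\le d/2$, then \eqref{eq:hyp} holds and Lemma~\ref{lem:det} applies. Otherwise we use $|\det(Z,v)|^2\le\det(Z^*Z)$. In either case
\[
\E_{z,v}|\det(Z,v)|^2\le\frac CN\,d+2d'.
\]
By the Cauchy--Binet formula, $\det(Z^*Z)=\sum_i|\det Z^{(i)}|^2$. In the $i$-th term we use $p_i\le C_0N/\alpha_0$ and $\Xi^c\subset\Xi_i^c$, and then \eqref{eq:KR2}. This gives
\[
\int_{\alpha(v)\ge\alpha_0}p\,\Big(\frac CNd+2d'\Big)\dd v\le\frac{C_0N}{\alpha_0}\sum_{i=1}^N\Big(\frac CN+2\P[\Xi_i^c]\Big)\le\frac{CN}{\alpha_0}.\qedhere
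\]
\end{proof}

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:KR}]
Let $x$ be a real random vector with Borel density $h$, and let $U\subset\R^k$ be open. Let $F(x,\theta)\in\R^k$ be smooth in $\theta\in U$ and affine in $x$, with surjective linear part for each $\theta$. Write $p_\theta$ for the density of $F(x,\theta)$. For Borel $\phi\ge0$,
\begin{equation}\label{eq:KRgen}
\E\sum_{\theta:\,F=0,\ \det\partial_\theta F\ne0}\phi(x,\theta)=\int_Up_\theta(0)\,\E\big[\phi\,|\det\partial_\theta F|\ \big|\ F=0\big]\dd\theta .
\end{equation}
Indeed, after localizing in $\theta$ we may split the coordinates as $x=(x',x'')$ with $\partial_{x'}F$ invertible. For fixed $x''$ the equation $F=0$ reads $x'=\psi(\theta)$, where $|\det\partial_\theta\psi|=|\det\partial_\theta F|/|\det\partial_{x'}F|$. Applying the area formula for $\psi$ to $h\phi$ and integrating over $x''$ gives \eqref{eq:KRgen}.

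Partition projective space into pieces contained in the charts $\{v_k\neq0\}$. In such a chart put $\tilde v=v/v_k$, and let $w\in\C^n$ collect its other coordinates. Then $\dd v=\|\tilde v\|^{-2N}\dd^{2n}w$, and $(Y\tilde v)_i$ has density $\|\tilde v\|^{-2}p_i$ at $0$. Let $S$ be the identity matrix without its $k$-th column. Complementary minors of the unitary matrix $(Q,v)$ have equal modulus, so $|\det Q^*S|=|v_k|=\|\tilde v\|^{-1}$.

For \eqref{eq:KR1}, take $F=Y\tilde v$ and $\theta=(z,w)$. When $F=0$ we have $YS=ZQ^*S$, so the real Jacobian is $|\det(YS,\tilde v)|^2=|\det(Z,v)|^2$. It equals $\prod_{\sigma_j\ne z}|\sigma_j-z|^2>0$ if the spectrum is simple. By Lemma~\ref{lem:dens}(ii), on $\{\|X\|\le3\}$ every eigenpair satisfies $\alpha(v)\ge\alpha_0(z)$. Thus \eqref{eq:KRgen} gives \eqref{eq:KR1}.

For \eqref{eq:KR2}, take $F=Y^{(i)}\tilde v$ and $\theta=w$. The Jacobian is $\|\tilde v\|^{-2}|\det Z^{(i)}|^2$. There is at most one nondegenerate zero in all of projective space, because at such a zero $Y^{(i)}$ has rank $n$.
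\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
Let $\Pi$ be the orthogonal projection onto the span of $v$ if $\K=\C$, or onto the span of $\Re v,\Im v$ if $\K=\R$. Let $J$ be the set of the $3\lfloor N/12\rfloor$ indices with the smallest $\Pi_{jj}$. Since $\Tr\Pi\le2$, we have $\sum_{j\in J}\Pi_{jj}\le1/2$. So each vector in the range of $\Pi$ has at least half of its squared norm outside $J$, and $\alpha(v\one_{J^c})\ge\alpha(v)/2$. We integrate out the entries of row $i$ outside $J$ using Lemma~\ref{lem:dens}(i). For every function $f\ge0$ of $(X_{ij})_{j\in J}$ this gives
\begin{equation}\label{eq:dom}
\E_{z,v}f\le\Lambda_i\,\E f,\qquad\text{where}\quad\Lambda_i:=\frac{2C_0N}{\alpha(v)p_i},\qquad\prod_i\Lambda_i\le(2C_0e^L)^N.
\end{equation}

Split $J$ into triples. On each triple $b$ choose a unit vector $w_b\in\K^N$, supported on $b$, with $\Pi w_b=0$. Fix a row $i$. An isometry of $\K^3$ turns its entries in $b$, multiplied by $\sqrt N$, into $(\zeta_b,\zeta_b')\in\K\times\K^2$ with $\zeta_b=\sqrt N(Xw_b)_i$. The joint density of this pair is bounded by a constant $C(\frb)$.

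Let $h_b$ be the density of $\zeta'_b$, and let $E_b:=\{h_b(\zeta_b')\le\varepsilon\}$. For every $\rho>0$ we have $\P[E_b]\le3\rho^{-2}+\varepsilon\operatorname{vol}\{\|\zeta'\|\le\rho\}$. Thus, given $q\in(0,1/4)$, we can choose $\varepsilon=\varepsilon(q)$ so that $\P[E_b]\le q$. Outside $E_b$ the conditional density of $\zeta_b$ given $\zeta_b'$ is at most $C(\frb)/\varepsilon$. Its conditional variance is then at least $2t$, for some $t=t(q,\frb)>0$.

Now condition on all $\zeta_b'$ and on the entries of the row outside $J$. These determine $(Xv)_i$, and given them the $\zeta_b$ are independent. The law of total variance yields
\begin{equation}\label{eq:totvar}
\Var_{z,v}(Xu)_i\ge\frac{2t}N\sum_b\P_{z,v}[E_b^c]\,|w_b^*u|^2 .
\end{equation}
Let $S_i$ be the set of triples with $\P_{z,v}[E_b]>1/2$. The events $E_b$ are independent under $\P$. By Jensen's inequality and \eqref{eq:dom},
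\[
q^{-|S_i|/2}\le\E_{z,v}\prod_{b\in S_i}q^{-\one_{E_b}}\le\Lambda_i\,2^{|S_i|}.
\]
Multiplying over the rows, we find $\sum_i|S_i|\le N\log(2C_0e^L)/\log\frac1{2\sqrt q}$. This is at most $N/24$ if $q=q(L,\frb)$ is small. So at least $N/25$ triples lie in no $S_i$. By \eqref{eq:totvar}, the projection onto the span of their vectors $w_b$ has the required property.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
We may assume that $\E\det(Z^*Z)>0$ and that $P$ projects onto the first $m$ coordinates. For $J\subset\{1,\dots,m\}$, a subscript $J$ will denote deletion of the columns in $J$. Then
\begin{equation}\label{eq:minors}
\det(Z^*Z+uP)=\sum_{J}u^{|J|}\det(Z_J^*Z_J).
\end{equation}
All expectations in the lemma are sums of mean squares of functions that are affine in each row. They depend only on the means and Hermitian covariances of the rows. We may therefore take $Z=B+\sqrt{t/N}\,GP$, where $B$ has independent Gaussian rows and $G$ is an independent matrix of standard complex Gaussians. Define $a_k$ and $W_k$ by
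\[
\chi(u):=\E\det(B^*B+uP)=\sum_{k=0}^na_ku^k,\qquad W_k:=k!\,(t/N)^ka_k .
\]

Expand the exterior product of the columns of $Z$ by multilinearity. Terms containing different sets of columns of $G$ are orthogonal in $L^2$. Wedging a fixed $\ell$-vector with a standard Gaussian vector multiplies its squared norm by $N-\ell$ on average. Hence
\[
\E\det(Z_I^*Z_I)=\sum_{J\supset I}\frac{(|J|+1)!}{(|I|+1)!}\Big(\frac tN\Big)^{|J|-|I|}\E\det(B_J^*B_J).
\]
In the same way, $\E|\det(Z,v)|^2$ is the sum over $J$ of $|J|!\,(t/N)^{|J|}$ times the mean squared volume spanned by the columns of $B_J$ and $v$. That squared volume is at most $\det(B_J^*B_J)$. Together with \eqref{eq:minors}, this gives
\begin{gather}
\E|\det(Z,v)|^2\le\sum_kW_k,\qquad\E\det(Z^*Z)=\sum_k(k+1)W_k,\label{eq:W1}\\
\E\det(Z^*Z+\eta^2P)=\sum_k(k+1)W_k\sum_{j\le k}\binom kj\frac{(N\eta^2/t)^j}{(j+1)!}\le\sum_k(k+1)W_k\,e^{2\eta\sqrt{Nk/t}}.\label{eq:W2}
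\end{gather}
It remains to show that the weights $W_k$ have mean index of order $N$.

By \cite[Theorem 4.1 and Corollary 4.4]{MSS}, if $b_i\in\C^n$ are independent random vectors, then $\E\det(u+\sum_ib_ib_i^*)$ has only real roots. This is stated there for finitely supported vectors, but the polynomial depends only on the matrices $\E b_ib_i^*$. Conjugating by $(P+\epsilon)^{-1/2}$ and letting $\epsilon\downarrow0$ shows that $\chi$ has only real roots. Its coefficients are nonnegative. By Newton's inequalities, $a_k/\binom nk$ is log-concave and supported on an interval. Equivalently, $W_{k+1}/((n-k)W_k)$ is nonincreasing on that interval.

Let $k_*$ maximize $W_k$. It follows that $W_k$ is nondecreasing for $k\le k_*$, and that
\[
W_{k_*+\ell}\le W_{k_*}\prod_{j=0}^{\ell-1}\frac{n-k_*-j}{n-k_*}\le W_{k_*}e^{-\ell(\ell-1)/(2N)}\qquad(1\le\ell\le n-k_*).
\]
Insert this into \eqref{eq:W2} with $\ell=xN$, and use \eqref{eq:hyp} together with $\E\det(Z^*Z)\ge W_{k_*}$. We obtain
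\[
\kappa\eta N\le\log(4N^2)+2\eta\sqrt{Nk_*/t}+N\max_{x\ge0}\Big(2\eta\sqrt{x/t}-\frac{x^2}2\Big).
\]
The maximum equals $\frac32(\eta^2/t)^{2/3}$, which is at most $\kappa\eta/4$ if we choose $\eta=\min(1,(\kappa/6)^3t^2)$. For large $N$ we conclude that $k_*\ge\kappa^2tN/16$. Monotonicity on $[0,k_*]$ gives $\sum_k(k+1)W_k\ge\frac{k_*}2\sum_kW_k$, and the lemma follows from \eqref{eq:W1}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:global}]
We use \cite[Theorem 1.1]{HLNV} for square matrices with constant variance, at the spectral parameter $-\eta^2$. For centered i.i.d.\ entries with finite moments and bounded $\|A-z\|$, it states that
\[
\E|R_{jk}-M_{jk}|^{8}\le C_\eta N^{-4},\qquad M:=\frac\omega\eta\big((A-z)^*(A-z)+\omega^2\big)^{-1},
\]
where $\omega>\eta$ solves $\omega=\eta+\omega\langle((A-z)^*(A-z)+\omega^2)^{-1}\rangle$.

The normalized trace in this equation is less than $1$, so $\omega>\tau$ by \eqref{eq:bulk}. Also $\omega\le\eta+1/\omega$, so $\omega\le2$. Thus $M\ge c/\eta$ with $c:=\tau/(4+(2\frK+1)^2)$. By a union bound, with probability at least $1-1/N$ all entries of $R-M$ are at most $c/(6\eta)$ in modulus. In that case $w^*Rw\ge c/(2\eta)$ for every unit vector $w$ with at most three nonzero coordinates.

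Let $\Xi_i$ be the event that this last property holds for $R_i:=(Y^{(i)*}Y^{(i)}+\eta^2)^{-1}$. The difference $R_i-R$ is nonnegative, of rank at most one, and of norm at most $\eta^{-2}$. Therefore $\P[\Xi_i^c]\le1/N$. On $\Xi_i$, every admissible $P$ satisfies
\[
\Tr PR\ge\Tr PR_i-\eta^{-2}\ge\frac{cN}{50\eta}-\eta^{-2}.
\]
For large $N$ this proves the lemma with $\kappa=c/200$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} Z.~Bai and J.~W.~Silverstein, \emph{Spectral analysis of large dimensional random matrices}, 2nd ed., Springer, 2010.

\bibitem{BGKS} J.~Banks, J.~Garza-Vargas, A.~Kulkarni and N.~Srivastava, \emph{Overlaps, eigenvalue gaps, and pseudospectrum under real Ginibre and absolutely continuous perturbations}, arXiv:2005.08930.

\bibitem{BKMS} J.~Banks, A.~Kulkarni, S.~Mukherjee and N.~Srivastava, \emph{Gaussian regularization of the pseudospectrum and Davies' conjecture}, Comm. Pure Appl. Math. \textbf{74} (2021); arXiv:1906.11819.

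\bibitem{BD} P.~Bourgade and G.~Dubach, \emph{The distribution of overlaps between eigenvectors of Ginibre matrices}, Probab. Theory Related Fields \textbf{177} (2020); arXiv:1801.01219.

\bibitem{CEHS} G.~Cipolloni, L.~Erd\H{o}s, J.~Henheik and D.~Schr\"oder, \emph{Optimal lower bound on eigenvector overlaps for non-Hermitian random matrices}, J. Funct. Anal. \textbf{287} (2024), 110495; arXiv:2301.03549.

\bibitem{EJ} L.~Erd\H{o}s and H.~C.~Ji, \emph{Wegner estimate and upper bound on the eigenvalue condition number of non-Hermitian random matrices}, Comm. Pure Appl. Math. \textbf{77} (2024); arXiv:2301.04981.

\bibitem{Fy} Y.~V.~Fyodorov, \emph{Kac--Rice inspired approach to non-Hermitian random matrices}, preprint, 2025.

\bibitem{Ge} S.~Ge, \emph{The eigenvalue spacing of IID random matrices and related least singular value results}, Ph.D. thesis, UCLA, 2017.

\bibitem{HLNV} W.~Hachem, P.~Loubaton, J.~Najim and P.~Vallet, \emph{On bilinear forms based on the resolvent of large random matrices}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{49} (2013); arXiv:1004.3848.

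\bibitem{Han} Y.~Han, \emph{Poisson and Ginibre statistics for non-Hermitian Gaussian block band matrices}, arXiv:2612.04018.

\bibitem{JSS} V.~Jain, A.~Sah and M.~Sawhney, \emph{On the real Davies' conjecture}, Ann. Probab. \textbf{49} (2021); arXiv:2005.08908.

\bibitem{MSS} A.~W.~Marcus, D.~A.~Spielman and N.~Srivastava, \emph{Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem}, Ann. of Math. \textbf{182} (2015), 327--350.

\bibitem{RV} M.~Rudelson and R.~Vershynin, \emph{Small ball probabilities for linear images of high-dimensional distributions}, Int. Math. Res. Not. (2015), 9594--9617.

\bibitem{We} F.~Wegner, \emph{Bounds on the density of states in disordered systems}, Z. Phys. B \textbf{44} (1981), 9--15.

\end{thebibliography}

\end{document}
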